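\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hilb}{\mathbf{Hilb}^n_{p(t)}}
\newcommand{\HH}{\mathbf H}
\newcommand{\GG}{\mathbf G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\GL}{\mathrm{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hilbert schemes in polynomially many variables]{Low degree equations for the Hilbert scheme in polynomially many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
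The known low degree equations for the Hilbert scheme involve all the Pl\"ucker coordinates of a Grassmannian of subspaces of an $N$-dimensional space of forms. We show that, in characteristic zero, $N^6$ linear combinations of these coordinates suffice. They embed the Hilbert scheme, and the image is defined by equations of degree at most $3$ in the Gotzmann degree and at most $2$ in every higher degree. We also lower to $3$ the degree of the local equations on the Borel open subsets. Finally, for subschemes of bounded dimension, we realize the Hilbert scheme as an intersection of quadrics in a number of variables polynomial in its own dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's Hilbert scheme $\Hilb$ parametrizes the subschemes of $\PP^n$ with Hilbert polynomial $p(t)$. We work over an algebraically closed field $\K$ of characteristic $0$. Let $d$ be the degree of $p(t)$, let $r$ be its Gotzmann number, and put $N(t)=\binom{n+t}{n}$. For $s\geq r$, taking the degree $s$ part of the ideal embeds $\Hilb$ in the Grassmannian $\GG_s$ of subspaces of codimension $p(s)$ in $\K[x_0,\dots,x_n]_s$. This places it in a projective space with $\binom{N(s)}{p(s)}$ Pl\"ucker coordinates. Two things make the construction hard to use: the degree of the equations and the number of variables.

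Much is known about the first. For $s=r$, Iarrobino and Kleiman \cite{IK} gave equations of degree $N(r+1)-p(r+1)+1$. Haiman and Sturmfels \cite{HS} showed that Bayer's equations of degree $n+1$ suffice. Lella's thesis \cite[Chapter 5]{L}, reporting joint work with Brachat, Mourrain and Roggero \cite{BLMR}, lowered the degree to $d+2$. The same bound holds for the local equations on the open subsets associated to Borel-fixed ideals \cite[Chapter 4]{L}, \cite{BLR}. Evain and Roggero \cite{ER} then found equations of degree at most $2$ for $s>r$, and showed that this degree does not always suffice for $s=r$.

All these global equations live in the full Pl\"ucker space. For $m$ points in the plane, this space has more than $(m/2)^m$ coordinates, whereas the Hilbert scheme has dimension $2m$. A general linear projection reduces the number of variables, but gives no control on the degree of the equations. The quiver description of \cite[Theorem A]{ER} has few variables and low degree, but it presents a principal bundle over the Hilbert scheme and includes open conditions. Our main result, Theorem \ref{th:main}, gives a projective embedding in which both quantities are small.

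\begin{quote}\itshape
For every $s\geq r$ there are at most $N(s)^6$ linear forms in the Pl\"ucker coordinates that embed $\GG_s$ as an intersection of quadrics. In these variables, $\Hilb$ is defined by equations of degree at most $2$ if $s>r$, and at most $\min\{3,d+2\}$ if $s=r$.
\end{quote}

Section \ref{sec:hilb} recalls the construction of the Hilbert scheme. In Section \ref{sec:grass} we prove the key result, which concerns arbitrary Grassmannians. If the charts in a polynomial family cover a Grassmannian, then their local coordinates, homogenized, embed it as an intersection of quadrics.

In Section \ref{sec:local} we find equations of low degree in local coordinates. In particular, we replace the bound $d+2$ for the Borel open subsets by the optimal bound $3$ (Theorem \ref{th:borel}). Section \ref{sec:global} combines these results.

The number $N(s)$ is itself large when both $n$ and $r$ are large. In Section \ref{sec:dim} we use several degrees at once to remove this dependence (Theorem \ref{th:dim}).

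\begin{quote}\itshape
There is an absolute constant $\kappa$ such that $\Hilb$ is an intersection of quadrics in some $\PP^M$ with $M\leq(\dim\Hilb)^{\kappa(d+1)}$.
\end{quote}

For fixed $d$ this is optimal up to the value of the exponent. For $m$ points in $\PP^n$, it gives a number of variables polynomial in $m$ and $n$ simultaneously.

Throughout, ``defined by'' and ``intersection'' are meant scheme-theoretically. We do not claim that the global equations generate the saturated ideal, nor that our exponents are the best possible.

\section{The Hilbert scheme inside the Grassmannian}\label{sec:hilb}

Let $S=\K[x_0,\dots,x_n]$, with $x_n>\dots>x_0$. The Hilbert polynomial of a non-empty subscheme other than $\PP^n$ has a unique expression
\[
p(t)=\sum_{l=1}^r\binom{t+a_l-l+1}{a_l},\qquad n>d=a_1\geq\dots\geq a_r\geq0 .
\]
Put $\Delta p(t)=p(t)-p(t-1)$. Then $\Delta^ip$ is a Hilbert polynomial in $\PP^{n-i}$, and its Gotzmann number is the number of $a_l\geq i$. The zero polynomial has Gotzmann number $0$ and corresponds to the unit ideal. We write $\HH=\Hilb$.

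The letter $A$ denotes an Artinian local $\K$-algebra with residue field $\K$. When dealing with $A$-points we extend scalars to $A$ without changing notation. Two closed subschemes of a scheme of finite type coincide if they have the same $A$-points for all $A$. A morphism of projective schemes that is bijective on $A$-points for all $A$ is an isomorphism.

The next theorem collects classical results; see \cite{Go,Gr}, \cite[Sections 4.2 and 4.3]{BH} and \cite[Appendix C]{IK}.

\begin{theorem}\label{th:known}
Let $s\geq\max\{r,1\}$.
\begin{enumerate}[(i)]
\item \textup{(Macaulay)} If $W\in\GG_s(\K)$, then $\dim S_{s+1}/S_1W\leq p(s+1)$.
\item \textup{(Green)} If $W\in\GG_s(\K)$ and $\ell\in S_1$ is general, then
\[\dim S_s/(W+\ell S_{s-1})\leq\Delta p(s).\]
\item \textup{(Gotzmann)} The saturated ideal of every $Z\in\HH(\K)$ is $r$-regular.
\item \textup{(Gotzmann)} $\HH$ is the closed subscheme of $\GG_s$ whose $A$-points are the $W$ such that $S_{s+1}/S_1W$ is free of rank $p(s+1)$.
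\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:known}
\begin{enumerate}[(i)]
\item Let $I$ be the saturated ideal of $Z\in\HH(A)$. Then $S_t/I_t$ is free of rank $p(t)$ for $t\geq r-1$. For $t>r$, the kernel of $S_1\otimes I_t\to I_{t+1}$ is generated by the elements $x_a\otimes x_bu-x_b\otimes x_au$ with $u\in I_{t-1}$.
\item Let $s>r$, $U\in\GG_{s-1}(A)$ and $W\in\GG_s(A)$. If $S_1U\subset W$, then $U=I_{s-1}$ and $W=I_s$ for a unique $Z\in\HH(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By regularity, the modules $I_t$ and $S_t/I_t$ are free and commute with base change for $t\geq r-1$. For $t>r$, consider the complex of free modules
\[
\wedge^2S_1\otimes I_{t-1}\to S_1\otimes I_t\to I_{t+1}\to0.
\]
It is exact over $\K$, because an $r$-regular ideal has no minimal generators or first syzygies in degree $t+1$. Hence it is exact over $A$.

(ii) Macaulay's bound and Nakayama's Lemma give $S_1U=W$. Now apply Theorem \ref{th:known}(iv).
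\end{proof}

Fix a finite set $\mathcal P\subset\HH(\K)$ meeting the closure of every associated point of $\HH$. A form that vanishes in the local rings of $\HH$ at all points of $\mathcal P$ vanishes on $\HH$.

We will select charts with the following standard dimension count.

\begin{lemma}\label{lem:cover}
Let $\Theta$ be an irreducible variety and $Y$ a scheme of finite type of dimension at most $g$. Let $\Omega\subset\Theta\times Y$ be an open set whose fibers $\Omega_\theta$ cover $Y$. Then $Y$ is covered by $g+1$ fibers, which can be taken over any given non-empty open subset of $\Theta$.
\end{lemma}

\begin{proof}
For general $\theta$, the set $\Omega_\theta$ meets every irreducible component of the part of $Y$ not yet covered. Each choice therefore lowers the dimension of that part.
\end{proof}

\section{Grassmannians in few variables}\label{sec:grass}

Let $F$ be a vector space of dimension $N$, and let $\GG$ be the Grassmannian of subspaces $W\subset F$ of codimension $k\geq1$. We identify $\wedge^kF$ with the space of linear forms in the Pl\"ucker coordinates. The value of such a form at $W\in\GG(A)$ is its image in $\wedge^k(F/W)\simeq A$. For a subspace $E\subset\wedge^kF$ we put $\PP(E)=\operatorname{Proj}\operatorname{Sym}E$.

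\begin{definition}
A \emph{frame} is a $k$-tuple $c=(c_1,\dots,c_k)$ of vectors of $F$. For $v\in F$ we set
\[
\tau_c=c_1\wedge\dots\wedge c_k,\qquad
\tau_{c,i}(v)=c_1\wedge\dots\wedge c_{i-1}\wedge v\wedge c_{i+1}\wedge\dots\wedge c_k .
\]
Let $E_c$ be the span of all the $\tau_{c,i}(v)$; it contains $\tau_c$. The \emph{chart} of $c$ is the open set $\cU_c=\{\tau_c\neq0\}\subset\GG$.
\end{definition}

By Cramer's rule, at every point $W$ we have
\begin{equation}\label{eq:cramer}
\tau_c\,v-\sum_l\tau_{c,l}(v)\,c_l\in W .
\end{equation}
If the $c_i$ are independent, $\cU_c$ is the affine space of complements of $C=\langle c_1,\dots,c_k\rangle$, and we also denote it by $\cU_C$. Its local coordinates are the entries $\tau_{c,i}(v)/\tau_c$ of the projection $F\to C$ along $W$. Thus a polynomial of degree $e$ on $\cU_c$ homogenizes to an element of $\operatorname{Sym}^eE_c$.

\begin{theorem}\label{th:grass}
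Let $z\mapsto c(z)$ be a polynomial map from an affine space to $F^k$, and suppose that the charts $\cU_{c(z)}$ cover $\GG$. Then $E=\sum_zE_{c(z)}$ embeds $\GG$ in $\PP(E)$. The image is defined by the quadrics
\begin{equation}\label{eq:quadrics}
\tau_{c(y)}\,\tau_{c(z),i}(v)=\sum_{l}\tau_{c(y),l}(v)\,\tau_{c(z),i}\big(c_l(y)\big),
\end{equation}
for all parameters $y,z$, all $v\in F$ and all $i$.
\end{theorem}

\begin{proof}
The functional $\tau_{c(z),i}$ vanishes on $W$. Applying it to \eqref{eq:cramer} shows that \eqref{eq:quadrics} holds on $\GG$; these are classical Pl\"ucker relations. Since $E$ has no base points, we obtain a morphism from $\GG$ to the subscheme $X\subset\PP(E)$ that they define. We show that it is bijective on $A$-points.

A point of $X(A)$ is represented by a linear map $\theta:E\to A$ whose image contains a unit. Put
\[
t(z)=\theta(\tau_{c(z)}),\qquad t_i(z;v)=\theta(\tau_{c(z),i}(v)).
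\]
These are polynomials in $z$ with coefficients in $A$, and we extend $t_i(z;\cdot)$ $A$-linearly. The linearity of $\theta$ gives
\begin{align}
t_i(z;c_l(z))&=\delta_{il}\,t(z),\label{eq:lin1}\\
\partial t(z)&=\sum_it_i(z;\partial c_i(z))\label{eq:lin2}
\end{align}
for every partial derivative $\partial$ with respect to $z$.

\smallskip\noindent\textbf{Step 1.} We prove that $t(y)$ is a unit for some $y$. For this we may assume $A=\K$. Suppose that $t=0$ identically, and let
\[
W'=\{v\in F\mid t_i(z;v)=0\text{ for all }i,z\}.
\]
Write $C(y)$ for the span of $c(y)$. By \eqref{eq:lin1}, the functionals $t_l(y;\cdot)$ vanish on $W'+C(y)$. By \eqref{eq:quadrics},
\[
\sum_lt_l(y;v)\,c_l(y)\in W'\cap C(y)\qquad\text{for all }v\in F.
\]

Choose $W\in\GG(\K)$ that contains $W'$ or is contained in it. Since the charts cover $\GG$, the frame $c(y)$ is a basis of $F/W$ for general $y$. For such $y$, either $W'\cap C(y)=0$ or $W'+C(y)=F$. In both cases all the $t_l(y;\cdot)$ are zero. Being polynomial in $y$, they vanish for every $y$. Hence $\theta=0$, a contradiction.

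\smallskip\noindent\textbf{Step 2.} Fix $y$ such that $t(y)$ is a unit, and let $W$ be the common kernel of the $t_l(y;\cdot)$. By \eqref{eq:lin1}, $W\in\cU_{c(y)}(A)$. Let $\theta^W:E\to A$ be the evaluation at $W$, with associated polynomials $t^W$ and $t_i^W$. We scale it so that $t^W(y)=t(y)$.

By \eqref{eq:quadrics}, every $t_i(z;\cdot)$ vanishes on $W$. Apply it to the vector \eqref{eq:cramer} for the frame $c(z)$. Using \eqref{eq:lin1}, we get
\begin{equation}\label{eq:prop}
t^W(z)\,t_i(z;v)=t(z)\,t_i^W(z;v).
\end{equation}
Take $v=\partial c_i(z)$ and sum over $i$. By \eqref{eq:lin2}, this gives $t^W\partial t=t\,\partial t^W$.

Thus all partial derivatives of $t/t^W\in A[[z-y]]$ vanish. As the characteristic is $0$, we conclude that $t=t^W$. This polynomial is a unit in $A[[z-y]]$, so \eqref{eq:prop} gives $t_i=t_i^W$. Hence $\theta=\theta^W$. The same construction recovers any $W\in\GG(A)$ from its image, so the morphism is also injective on $A$-points.
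\end{proof}

To obtain a polynomial family from a finite one we interpolate. This is the usual passage from a hitting set to a generator in polynomial identity testing; see \cite[Chapter 4]{SY}.

\begin{corollary}\label{cor:frames}
Let $c^1,\dots,c^h$ be frames whose charts cover $\GG$. There is a subspace $E\subset\wedge^kF$ of dimension at most $k^2Nh$ that contains every $E_{c^\nu}$ and embeds $\GG$ as an intersection of quadrics.
\end{corollary}

\begin{proof}
Take a polynomial curve $c(z)$ of degree at most $h-1$ through the given frames. The forms $\tau_{c(z),i}(v)$ have degree less than $kh$ in $z$. The space $E$ of Theorem \ref{th:grass} is spanned by their coefficients, for $1\leq i\leq k$ and $v$ in a basis of $F$.
\end{proof}

By Lemma \ref{lem:cover}, $\GG$ is covered by $k(N-k)+1\leq N^2$ charts. So every Grassmannian is an intersection of quadrics in at most $N^5$ variables. The same is true for quiver Grassmannians.

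\begin{corollary}\label{cor:quiver}
Let $F_\nu$ be vector spaces of total dimension $N$, and consider any set of linear maps $\lambda:F_\nu\to F_{\nu'}$. Let $X$ be the scheme of tuples of subspaces $W_\nu\subset F_\nu$, of given codimensions $k_\nu$, such that $\lambda(W_\nu)\subset W_{\nu'}$ for all $\lambda$. Then $X$ is an intersection of quadrics in at most $N^5$ variables.
\end{corollary}

\begin{proof}
Let $F=\bigoplus F_\nu$ and $k=\sum k_\nu$, and let $e_\nu$ be the projection onto $F_\nu$. Then $X$ is the subscheme of $\GG$ where $W$ is stable under all the $\lambda$ and $e_\nu$, and $e_\nu$ has trace $k_\nu$ on $F/W$. For a frame $c$, consider the equations
\[
\tau_c\,\tau_{c,i}(\mu v)=\sum_l\tau_{c,l}(v)\,\tau_{c,i}(\mu c_l),\qquad
\sum_i\tau_{c,i}(e_\nu c_i)=k_\nu\tau_c,
\]
where $\mu$ runs over the $\lambda$ and the $e_\nu$. They hold on $X$ and define it on $\cU_c$. Apply Corollary \ref{cor:frames} to at most $N^2$ frames whose charts cover $\GG$.
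\end{proof}

\section{Equations in local Pl\"ucker coordinates}\label{sec:local}

Corollary \ref{cor:frames} keeps only the local coordinates of the chosen charts, whereas a general Pl\"ucker coordinate has high degree in them. We therefore need equations for $\HH$ whose degree is low in the local coordinates themselves.

For $W\in\cU_C(A)$, we denote by $\pi:S_s\to C$ the projection along $W$. The idea of passing from $W$ to the preceding degree is due to Evain and Roggero \cite{ER}. The next lemma is a local form of it.

\begin{lemma}\label{lem:down}
Let $s\geq\max\{r,1\}$ and $0\neq\ell\in S_1$. Let $B\subset S_{s-1}$ and $C\subset S_s$ have dimensions $p(s-1)$ and $p(s)$, with $\ell B\subset C$. Consider the following condition on $W\in\cU_C(A)$:
\begin{equation}\tag{$*$}
\text{$B$ has a complement $U$ in $S_{s-1}$ such that $S_1U\subset W$.}
\end{equation}
\begin{enumerate}[(i)]
\item Condition $(*)$ is defined by equations of degree at most $2$. When it holds, the projection $\beta:S_{s-1}\to B$ along $U$ has entries of degree at most $1$ in the local coordinates.
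\item It holds if $W\in\HH(A)$. The converse is true if $s>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a linear map $\lambda:C\to B$ with $\lambda(\ell b)=b$ for $b\in B$. Then $\beta(u)=\lambda\pi(\ell u)$ is a projection onto $B$. If $U$ exists, $\beta$ vanishes on it, so $U=\ker\beta$. Hence $(*)$ is equivalent to $\pi(x_a(u-\beta u))=0$ for all $a$ and $u$.

(ii) If $W=I_s$, then $\ell B$ spans a free direct summand of $S_s/I_s$ of rank $p(s-1)$. By Corollary \ref{cor:known}(i), $B\to S_{s-1}/I_{s-1}$ is therefore an isomorphism, and we take $U=I_{s-1}$. The converse is Corollary \ref{cor:known}(ii).
\end{proof}

We now turn to $s=r$. Put
\[
j=a_r,\qquad \fa=(x_0,\dots,x_j),\qquad \bar S=\K[x_{j+1},\dots,x_n],\qquad \bar p=\Delta^{j+1}p,
\]
and identify $\bar S$ with $S/\fa$. The Gotzmann number of $\bar p$ is strictly smaller than $r$. Let $\bar\HH$ be the corresponding Hilbert scheme of $\operatorname{Proj}\bar S$.

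\begin{definition}
A subspace $C\subset S_r$ of dimension $p(r)$ is \emph{adapted} if, in suitable coordinates, there are subspaces $B\subset S_{r-1}$, $\bar B\subset\bar S_{r-1}$ and $\bar C\subset\bar S_r$, of dimensions $p(r-1)$, $\bar p(r-1)$ and $\bar p(r)$, such that
\[
C=\fa_1B\oplus\bar C,\qquad x_{j+1}\bar B\subset\bar C,\qquad \dim\fa_1C=p(r+1)-\bar p(r+1).
\]
\end{definition}

For $j=0$ the last condition is automatic. The next proof lifts syzygies from a linear section, as in the regularity criterion of Bayer and Stillman \cite{BS} and in \cite{BLMR}. The point is that a single lifting suffices.

\begin{proposition}\label{prop:cubic}
If $C$ is adapted, the ideal of $\HH\cap\cU_C$ in $\cU_C$ is generated in degree at most $3$. If $a_1=a_r$, it is generated in degree at most $2$.
\end{proposition}

\begin{proof}
Let $W\in\cU_C(A)$. We impose three sets of equations, each satisfied on $\HH$, and then show that together they force $W\in\HH(A)$.

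\smallskip\noindent\textbf{Step 1.} Impose $(*)$ for $B$ and $\ell=x_0$. Then
\begin{equation}\label{eq:pi}
\pi(x_iu)=x_i\beta(u)\qquad\text{for }i\leq j,\ u\in S_{r-1}.
\end{equation}
Thus $\pi$ preserves $\fa_r$, and $W\cap\fa=(1-\pi)\fa_r=\fa_1U$. Moreover, $\pi$ induces a projection $\bar\pi:\bar S_r\to\bar C$. Its kernel is the image $\bar W$ of $W$ modulo $\fa$.

\smallskip\noindent\textbf{Step 2.} Since $\fa_{r+1}=\fa_1C+\fa_1W$, there is an exact sequence
\begin{equation}\label{eq:seq}
\fa_1C\xrightarrow{\ \iota\ }S_{r+1}/S_1W\longrightarrow\bar S_{r+1}/\bar S_1\bar W\longrightarrow0.
\end{equation}
Suppose that $W\in\HH(A)$. The first two terms are then free of ranks $p(r+1)-\bar p(r+1)$ and $p(r+1)$. By Macaulay's bound, the last term has dimension at most $\bar p(r+1)$ after tensoring with $\K$. Hence $\iota\otimes\K$ is injective, $\iota$ is split injective, and $\bar W\in\bar\HH(A)$.

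We therefore impose $\bar W\in\bar\HH(A)$. By Lemma \ref{lem:down}, applied to $\bar p$, $\bar B$, $\bar C$ and $x_{j+1}$, this takes equations of degree at most $2$. The lemma also gives a projection $\bar\beta$ with entries of degree at most $1$. Its kernel $\bar U$ is the degree $r-1$ part of the saturated ideal of $\bar W$.

\smallskip\noindent\textbf{Step 3.} Define $\rho:\fa_{r+1}\to\fa_1C$ by $\rho(x_iv)=x_i\pi(v)$ for $i\leq j$. This is well defined: the relations among the $x_iv$ are generated by Koszul relations, and \eqref{eq:pi} gives $x_i\pi(x_{i'}u)=x_{i'}\pi(x_iu)$. The map $\rho$ is the projection onto $\fa_1C$ along $\fa_1W$.

For $u\in\bar S_{r-1}$ and $a,b>j$, put
\[
w_a(u)=(1-\pi)\big(x_a(u-\bar\beta u)\big),\qquad
\sigma_{ab}(u)=x_aw_b(u)-x_bw_a(u).
\]
The element $w_a(u)\in W$ reduces to $x_a(u-\bar\beta u)$ modulo $\fa$. Hence $\sigma_{ab}(u)\in\fa\cap S_1W$. We impose
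\begin{equation}\label{eq:cubic}
\rho\big(\sigma_{ab}(u)\big)=0 .
\end{equation}
These equations hold on $\HH$, where $\iota$ is injective.

To read them as polynomials on all of $\cU_C$, choose one factorization $x_iv$ of each monomial of $\fa_{r+1}$, and let $\rho$ vanish on the other monomials. Each of $\bar\beta$, $\pi$ and $\rho$ contributes degree at most $1$, so the equations have degree at most $3$. If $a_1=a_r$, then $\bar p=0$ and $\bar\beta=0$, and the degree is at most $2$.

\smallskip\noindent\textbf{Step 4.} Suppose that all the equations hold, and let $f=\sum_{a=0}^nx_aw_a\in\fa$ with $w_a\in W$. Then $\sum_{a>j}x_a\otimes\bar w_a$ is a syzygy of $\bar W$. By Corollary \ref{cor:known}(i), it is a sum of Koszul relations on elements of $\bar U$.

Subtracting the corresponding $\sigma_{ab}(u)$ from $f$ does not change $\rho(f)$. So we may assume that $w_a\in W\cap\fa=\fa_1U$ for all $a>j$. Then $f\in\fa_1W$ by $(*)$, and $\rho(f)=0$.

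Thus $\rho$ vanishes on $\fa\cap S_1W$. As it is the identity on $\fa_1C$, the map $\iota$ is injective. By \eqref{eq:seq}, $S_{r+1}/S_1W$ is free of rank $p(r+1)$, so $W\in\HH(A)$.
\end{proof}

Let $J$ be a saturated Borel-fixed ideal with Hilbert polynomial $p(t)$, and let $\cN(J)$ be the set of monomials outside $J$. We write $\cU_J\subset\GG_r$ for the chart of $\langle\cN(J)_r\rangle$. The translates of the open sets $\mathcal H_J=\HH\cap\cU_J$ form the Borel open cover of \cite{L,BLR}.

We use a result of Staal \cite[Theorem 1.1]{St}: if $a_r>0$, then $J$ must be the saturated lexicographic ideal $L$. Writing $b_i$ for the number of $a_l$ equal to $i$, one has \cite[Chapter 2]{L}
\begin{equation}\label{eq:lex}
L=x_n^{b_{n-1}}\Big(x_n,\ x_{n-1}^{b_{n-2}}\big(x_{n-1},\dots,x_2^{b_1}(x_2,x_1^{b_0})\dots\big)\Big).
\end{equation}

\begin{theorem}\label{th:borel}
The subspace $\langle\cN(J)_r\rangle$ is adapted. Consequently, the ideal of $\mathcal H_J$ in $\cU_J$ is generated in degree at most $3$.
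\end{theorem}

\begin{proof}
The minimal generators of $J$ lie in $\bar S$. For $j=0$ this holds because $J$ is saturated, and for $j>0$ it follows from $J=L$.

The Borel-fixed ideal $\bar J=J\cap\bar S$ has Hilbert polynomial $\bar p$ and is generated in degree at most $r$. It therefore agrees with its saturation in degrees at least $r$. Take
\[
B=\langle\cN(J)_{r-1}\rangle,\qquad \bar B=\langle\cN(\bar J^{\mathrm{sat}})_{r-1}\rangle,\qquad \bar C=\langle\cN(\bar J)_r\rangle .
\]
These have the required dimensions by Corollary \ref{cor:known}(i). Since $x_{j+1}$ is a non-zero-divisor modulo $\bar J^{\mathrm{sat}}$, we have $x_{j+1}\bar B\subset\bar C$. Finally, $\fa_1\langle\cN(J)_t\rangle$ is spanned by $\cN(J)_{t+1}\cap\fa$ for every $t$, which gives the other two conditions.
\end{proof}

\begin{example}
The bound $3$ is attained. Take $p(t)=t+2$ in $\PP^2$, with variables $x>y>z$, and $J=(x^2,xy)$. In $\cU_J$ consider the affine subspace
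\[
W=\langle x^2,\ xy+axz+\xi_0y^2+\xi_1yz+\xi_2z^2\rangle .
\]
Over $\K[\varepsilon]/(\varepsilon^2)$, the ideals $(x+\varepsilon h)\cdot(x-\varepsilon h,\,y+az)$ with $h=y,z$ give points of $\HH$. They correspond to $\xi=\varepsilon(1,a,0)$ and $\xi=\varepsilon(0,1,a)$.

A polynomial of degree at most $2$ in $(a,\xi)$ has the form
\[
\varphi(a)+\sum_i(\alpha_i+\beta_ia)\xi_i+\psi(\xi),
\]
with $\psi$ a quadratic form. If it vanishes at the above points for all $a$, comparing coefficients gives $\varphi=0$ and $\alpha_i=\beta_i=0$. It then vanishes at $W=\langle x^2,xy+\varepsilon z^2\rangle$. This is not a point of $\HH$, because $\varepsilon xz^2\in S_1W$ and $xz^2\notin J$.
\end{example}

\section{Global equations}\label{sec:global}

\begin{theorem}\label{th:main}
Let $s\geq r$ and $N=N(s)$. There is a space $E$ of linear forms in the Pl\"ucker coordinates of $\GG_s$ with the following properties.
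\begin{enumerate}[(i)]
\item $\dim E\leq N^5$ if $s>r$, and $\dim E\leq(d+2)N^5\leq N^6$ if $s=r$.
\item $E$ embeds $\GG_s$ in $\PP(E)$ as an intersection of quadrics.
\item $\Hilb$ is defined in $\PP(E)$ by equations of degree at most $3$. Degree at most $2$ suffices if $s>r$ or if $a_1=a_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=p(s)$ and $g=\dim\GG_s$, so that $g+1\leq N^2$.

Suppose first that $s>r$. Consider the irreducible family of frames whose first $p(s-1)$ vectors are divisible by a common linear form $\ell$. For $W\in\GG_s(\K)$ and general $\ell$, Green's bound shows that the image of $\ell S_{s-1}$ in $S_s/W$ has dimension at least $p(s-1)$. Hence the charts of this family cover $\GG_s$.

By Lemma \ref{lem:cover}, we can choose $g+1$ of them that cover $\GG_s$ and each contain $\mathcal P$. On each chart, Lemma \ref{lem:down} gives equations for $\HH$ that homogenize to elements of $\operatorname{Sym}^2E_c$. These vanish on $\HH$ near $\mathcal P$, hence on all of $\HH$. Together they define $\HH$ in $\GG_s$, and Corollary \ref{cor:frames} completes the proof.

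Now let $s=r$. The adapted charts need not cover $\GG_r$, so we first cut by linear forms.

\smallskip\noindent\textbf{Step 1.} For $1\leq i\leq d$, let $\Theta_i$ be the irreducible family of frames whose first $k-\Delta^ip(r)+1$ vectors lie in an ideal generated by linear forms $\ell_1,\dots,\ell_i$. We claim that $\tau_c$ vanishes on $\HH$ for general $c\in\Theta_i$, hence for every $c\in\Theta_i$.

General $\ell_1,\dots,\ell_i$ form a regular sequence on the structure sheaf of each member of $\mathcal P$. If $Z\in\HH(A)$ reduces to such a member, its section by these forms is therefore flat, with Hilbert polynomial $\Delta^ip$. By Corollary \ref{cor:known}(i), $S_r/I_r$ has a free quotient of rank $\Delta^ip(r)$ in which $(\ell_1,\dots,\ell_i)_r$ maps to zero. The kernel is free of rank $k-\Delta^ip(r)$, so $\tau_c$ vanishes at $Z$. This proves the claim.

Let $\Sigma\subset\GG_r$ be the common zero set of all these forms. Apply Lemma \ref{lem:cover}, for each $i$, to the union of the charts of $\Theta_i$. It follows that $\Sigma$ is the zero set of $d(g+1)$ of the forms.

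\smallskip\noindent\textbf{Step 2.} We show that every $W\in\Sigma(\K)$ lies in a translate of some $\cU_J$. By the definition of $\Sigma$,
\[
\dim S_r/\big(W+(\ell_1,\dots,\ell_i)_r\big)\geq\Delta^ip(r)
\]
for all $i$ and all linear forms. Applying Green's bound successively, we see that equality holds for general linear forms.

Choose general coordinates, and let $W_0$ be the initial space of $W$ for the reverse lexicographic order. Then $W_0$ is Borel-fixed, and its formation commutes with setting $x_0=\dots=x_{i-1}=0$ \cite[Proposition 15.12 and Theorem 15.20]{E}. Hence exactly $\Delta^ip(r)$ monomials of $\K[x_i,\dots,x_n]_r$ lie outside $W_0$.

By the Borel property, a monomial with smallest variable $x_i$ lies in $S_1W_0$ if and only if its quotient by $x_i$ lies in $W_0$. Therefore
\[
\dim S_{r+1}/S_1W_0=\sum_{i\geq0}\Delta^ip(r)=p(r+1).
\]
So $W_0=J_r$ for a saturated Borel-fixed ideal $J$ with Hilbert polynomial $p(t)$, and $W\in\cU_J$.

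\smallskip\noindent\textbf{Step 3.} There is an irreducible family of frames spanning adapted subspaces whose charts cover $\Sigma$. If $a_r>0$, take the translates of $\cN(L)_r$ under $\GL(n+1)$. If $a_r=0$, take all choices of coordinates, of bases of $B$ and $\bar B$, and of vectors completing $x_1\bar B$ to $\bar C$. These choices form an open subset of an affine space. In both cases the charts cover $\Sigma$, by Step 2 and Theorem \ref{th:borel}.

Choose $g+1$ of these charts that cover $\Sigma$ and each contain $\mathcal P$. As before, the homogenized equations of Proposition \ref{prop:cubic} vanish on $\HH$. Together with the linear forms of Step 1, they define a subscheme of $\GG_r$ that contains $\HH$, is supported in $\Sigma$, and agrees with $\HH$ on each chosen chart. This subscheme is $\HH$.

Finally, add $g+1$ frames whose charts cover $\GG_r$. We have used $(d+2)(g+1)$ frames in all, and we apply Corollary \ref{cor:frames} to them.
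\end{proof}

\begin{example}
For $p(t)=4t$ in $\PP^3$ we have $r=6$, $N=84$, $k=24$ and $g=1440$. There are $\binom{84}{24}>6\cdot10^{20}$ Pl\"ucker coordinates. The proof gives $\dim E\leq24^2\cdot84\cdot3\cdot1441<2.1\cdot10^8$.
\end{example}

\begin{remark}
For fixed $n$, the embedding can be made $\GL(n+1)$-equivariant at polynomial cost. In Theorem \ref{th:grass}, replace the interpolating curve $c(z)$ by the family $\gamma\, c(z)$, where $\gamma$ runs over all endomorphisms of $S_1$. The resulting space is invariant and contains $E$. Its spanning forms have degree $s(k-1)<N^2$ in the entries of $\gamma$, so the bound on the dimension is multiplied by at most $N^{2(n+1)^2}$.
\end{remark}

\section{A bound in terms of the dimension of the Hilbert scheme}\label{sec:dim}

Put $D=\dim\HH$. Corollary \ref{cor:known}(ii) is Gotzmann's description of $\HH$ as a quiver Grassmannian on the spaces $S_r$ and $S_{r+1}$. We now replace it by one that uses more degrees, but only a small subspace of each $S_t$.

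\begin{lemma}\label{lem:nr}
We have $n\leq D$ and $r\leq D$.
\end{lemma}

\begin{proof}
A closed $\GL(n+1)$-orbit in $\HH$ is a flag variety other than a point, so it has dimension at least $n$.

In \eqref{eq:lex}, replace each factor $x_{i+1}^{b_i}$ by $\prod_{l=1}^{b_i}(x_{i+1}-\gamma_{il}x_0)$, with distinct non-zero constants $\gamma_{il}$. By induction on $n$, this does not change the Hilbert function. The irreducible components of the zero set are the linear spaces
\[
x_n=\dots=x_{i+2}=x_{i+1}-\gamma_{il}x_0=0.
\]
They determine the $\gamma_{il}$ up to order. Hence $D\geq\sum b_i=r$.
\end{proof}

\begin{theorem}\label{th:dim}
There is an absolute constant $\kappa$ such that $\Hilb$ is isomorphic to an intersection of quadrics in some $\PP^M$ with $M\leq D^{\kappa(d+1)}$.
\end{theorem}

\begin{proof}
If $D=1$, then $n=r=1$ and $\HH=\PP^1$. We assume $D\geq2$ and put $T=(n+2)r$.

The $r$-th powers of linear forms span $S_r$. By Lemma \ref{lem:cover}, there are linear forms $\ell_1,\dots,\ell_m$ whose $r$-th powers generate $S_r/I_r$ at every point of $\HH$. We may take them to include the variables, with
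\[
m\leq n+1+p(r)(D+1).
\]

\smallskip\noindent\textbf{Step 1.} For $r\leq t\leq T$ we construct subspaces $B_t\subset F_t\subset S_t$ and a projective scheme $X_t$. The scheme $X_t$ carries a quotient bundle $Q_t=F_t/W_t$ of rank $p(t)$, and we require that
\begin{equation}\label{eq:B}
\text{$B_t$ generates $Q_t$ on $X_t$ and contains all $\ell_i^{\,t-r}\ell_{i'}^{\,r}$.}
\end{equation}
Start with $B_r=F_r=\langle\ell_1^r,\dots,\ell_m^r\rangle$. Let $X_r$ be the Grassmannian of subspaces $W_r\subset F_r$ of codimension $p(r)$.

Given the data in degree $t$, put
\[
F_{t+1}=S_1B_t\ \subset\ F^+_{t+1}=S_1F_t .
\]
Let $X_{t+1}$ parametrize a point of $X_t$ together with subspaces $W_{t+1}\subset F_{t+1}$ and $W^+_{t+1}\subset F^+_{t+1}$, both of codimension $p(t+1)$, such that
\[
W_{t+1}\subset W^+_{t+1},\qquad S_1W_t\subset W^+_{t+1}.
\]
Since $F_t=B_t+W_t$, we have $F^+_{t+1}=F_{t+1}+S_1W_t$. So the map $Q_{t+1}\to F^+_{t+1}/W^+_{t+1}$ is surjective, hence an isomorphism, and
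\begin{equation}\label{eq:plus}
W^+_{t+1}=W_{t+1}+S_1W_t .
\end{equation}
We write $[f]\in Q_{t+1}$ for the class of $f\in F_{t+1}^+$.

The rule $x[f]=[xf]$, for $f\in F_t$, defines a surjection $S_1\otimes Q_t\to Q_{t+1}$. Its kernel determines both new subspaces, so
\begin{equation}\label{eq:dimX}
\dim X_{t+1}\leq\dim X_t+(n+1)\,p(t)\,p(t+1).
\end{equation}
Note that the increment does not depend on $\dim F_t$. By Lemma \ref{lem:cover}, we can now choose $B_{t+1}\subset F_{t+1}$ satisfying \eqref{eq:B}, with
\begin{equation}\label{eq:dimB}
\dim B_{t+1}\leq m^2+p(t+1)(\dim X_{t+1}+1).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We prove that $X_T\simeq\HH$. Setting $W_t=I_t\cap F_t$ and $W_t^+=I_t\cap F_t^+$ defines morphisms $\HH\to X_t$, by induction on $t$. Indeed, $F_r$ generates $S_r/I_r$. Once $\HH\to X_t$ is defined, \eqref{eq:B} shows that $B_t$ generates $S_t/I_t$, so $F_{t+1}$ generates $S_{t+1}/I_{t+1}$.

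Conversely, take a point of $X_T(A)$. For $b\in B_t$ and $x,y\in S_1$ we have $yb\in F_{t+1}$, so $x(y[b])=[xyb]$. Thus the multiplications commute, and $Q=\bigoplus_{t=r}^TQ_t$ is a graded $S$-module generated by $Q_r$. Consider the surjection
\[
\bigoplus_{i=1}^m S(-r)e_i\longrightarrow Q,\qquad e_i\longmapsto[\ell_i^r].
\]
By \eqref{eq:B}, $\ell_i^r[\ell_{i'}^r]=[\ell_i^r\ell_{i'}^r]$. So this map kills the Koszul relations of $\ell_1^r,\dots,\ell_m^r$.

The Koszul complex of these forms is exact as a complex of sheaves on $\PP^n$. Hence its $h$-th homology in degree $t$ is a subquotient of a sum of copies of $H^n\big(\mathcal O_{\PP^n}(t-(h+n+1)r)\big)$. For $h=0,1$ this vanishes when $t\geq T-n$. We obtain surjections
\[
S_{T-1}\to Q_{T-1},\qquad S_T\to Q_T,
\]
which send $\sum g_i\ell_i^r$ to $\sum g_i[\ell_i^r]$ and are compatible with multiplication. By Corollary \ref{cor:known}(ii), their kernels are $I_{T-1}$ and $I_T$ for a unique $Z\in\HH(A)$. If the point came from $\HH(A)$, this recovers the original subscheme.

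It remains to show that our point is the image of $Z$. By induction on $t$, every $f\in F_t$ can be written as $\sum g_i\ell_i^r$ with $[f]=\sum g_i[\ell_i^r]$. So, for $u\in S_{T-t}$, the map $S_T\to Q_T$ sends $uf$ to $u[f]$. If $f\in W_t$, then $S_{T-t}f\subset I_T$, and $f\in I_t$ because $I$ is saturated.

We therefore have maps $Q_t\to S_t/I_t$, compatible with multiplication. They are surjective for $t=r$ by the choice of the $\ell_i$, hence for all $t$. Comparing ranks gives $W_t=I_t\cap F_t$, and \eqref{eq:plus} then determines $W_t^+$. So $\HH\to X_T$ is bijective on $A$-points, and is an isomorphism.

\smallskip\noindent\textbf{Step 3.} For $r\leq t\leq T$ we have $p(t)\leq R$, where $R=r(T+1)^d$. By \eqref{eq:dimX},
\[
\dim X_t\leq Rm+T(n+1)R^2 .
\]
By \eqref{eq:dimB}, the total dimension of all the $F_t$ and $F_t^+$ is at most
\[
2T(n+1)^2\Big(m^2+R\big(Rm+T(n+1)R^2+1\big)\Big).
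\]
By Lemma \ref{lem:nr}, this is at most $D^{\kappa_0(d+1)}$ for an absolute constant $\kappa_0$. Corollary \ref{cor:quiver} applies to $X_T$ and gives the statement with $\kappa=5\kappa_0$.
\end{proof}

\begin{corollary}
The Hilbert scheme of $m$ points in $\PP^n$ is an intersection of quadrics in a projective space of dimension at most $(nm^2)^\kappa$.
\end{corollary}

\begin{proof}
A subscheme of $\mathbb A^n$ of length $m$ is determined by $n$ multiplication matrices of size $m$, so $D\leq nm^2$.
\end{proof}

\begin{remark}
No bound linear in $D$ holds for all Hilbert schemes. By B\'ezout's theorem, a variety defined by quadrics in $\PP^M$ has degree at most $2^M$. The Hilbert scheme of $(k-1)$-planes in $\PP^{2k-1}$ has $D=k^2$. By the hook length formula, its degree in any embedding is at least $(k^2)!/(2k)^{k^2}\geq(k/6)^{k^2}$. Hence $M\geq D\log_2(k/6)$. We do not know whether the exponent in Theorem \ref{th:dim} can be made independent of $d$.
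\end{remark}

\begin{thebibliography}{BLMR}

\bibitem[BS]{BS} D.~Bayer and M.~Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem[BLR]{BLR} C.~Bertone, P.~Lella and M.~Roggero, \emph{A Borel open cover of the Hilbert scheme}, J. Symbolic Comput. \textbf{53} (2013); arXiv:0909.2184.

\bibitem[BLMR]{BLMR} J.~Brachat, P.~Lella, B.~Mourrain and M.~Roggero, \emph{Extensors and the Hilbert scheme}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016); arXiv:1104.2007.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[E]{E} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[ER]{ER} L.~Evain and M.~Roggero, \emph{Quivers and equations a la Pl\"ucker for the Hilbert scheme}, arXiv:1612.03074.

\bibitem[Go]{Go} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

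\bibitem[Gr]{Gr} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989.

\bibitem[HS]{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[IK]{IK} A.~Iarrobino and S.~L.~Kleiman, Appendix C in: A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[L]{L} P.~Lella, \emph{Computable Hilbert schemes}, Ph.D. thesis, Universit\`a di Torino, 2012; arXiv:1202.4384.

\bibitem[SY]{SY} A.~Shpilka and A.~Yehudayoff, \emph{Arithmetic circuits: a survey of recent results and open questions}, Found. Trends Theor. Comput. Sci. \textbf{5} (2010), 207--388.

\bibitem[St]{St} A.~P.~Staal, \emph{The ubiquity of smooth Hilbert schemes}, Math. Z. \textbf{296} (2020), 1593--1611.

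\end{thebibliography}

\end{document}
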